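\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsm}{\varepsilon^{-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\polylog}{\operatorname{polylog}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Dynamic Approximate Distance Oracles for Vertex-Labeled\\ Planar Graphs with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract} A dynamic vertex-labeled distance oracle stores a fixed graph whose vertex labels change over time. Given a vertex $u$ and a label $\lambda$, it reports the distance from $u$ to the nearest $\lambda$-labeled vertex within a factor $1+\eps$. We determine the query time of such oracles in planar graphs for fixed $\eps$. For undirected graphs with arbitrary lengths we obtain $O(\log\log n)$ query and update time in linear space. For directed graphs with quasi-polynomially bounded lengths we obtain $O(\log n/\log\log n)$ query time, with polylogarithmic update time and nearly linear space. Both query times match known cell-probe lower bounds. The oracles improve those of Laish and Mozes in query time, update time and space simultaneously.

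\section{Introduction}
A driver of an electric car asks for the nearest free charger that fits her plug. The road network does not change during her trip, but chargers are taken and released all the time. We may model the network by a planar graph, directed if there are one-way streets, and the state of each location by a label. A \emph{dynamic vertex-labeled distance oracle} supports two operations on such a graph. An \emph{update} changes the label of a vertex. A \emph{query} $(u,\lambda)$ asks for the distance from $u$ to the nearest vertex that is currently labeled $\lambda$. The oracle has \emph{stretch} $1+\eps$ if every answer lies between the true distance and $1+\eps$ times that distance.

Laish and Mozes~\cite{LM} gave the first such oracles with polylogarithmic time per operation. Each of their operations visits all levels of a recursive decomposition and so takes $\Omega(\log n)$ time, and they asked whether this is avoidable. We show that the optimal query time is $\Theta(\log\log n)$ in undirected planar graphs and $\Theta(\log n/\log\log n)$ in directed ones.

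\subsection{Related Work}
Throughout, $n$ is the number of vertices and $N$ is the ratio between the largest and the smallest length. Approximate vertex-to-vertex oracles for planar graphs originate with Thorup~\cite{Thorup} and Klein~\cite{Klein}. In directed graphs Thorup builds one structure for each of $O(\log nN)$ distance scales and finds the right scale by binary search. In undirected graphs, Le and Wulff-Nilsen~\cite{LW} achieved linear space and constant query time. Chang et al.~\cite{Cover,Minor} then showed that planar and minor-free metrics are covered, with stretch $1+\eps$, by a constant number of trees.

Static vertex-labeled oracles for planar graphs were given by Li, Ma and Ning~\cite{LMN}, by Mozes and Skop~\cite{MS} and, for exact distances, by Evald, Fredslund-Hansen and Wulff-Nilsen~\cite{EFW}. With label changes, the best bounds we know of are those of~\cite{LM}, listed in Table~\ref{tbl}. Filtser~\cite{Filtser} gave a dynamic nearest neighbor structure for undirected minor-free graphs with $O(\epsm\log^2 n)$ query time. In ultrametrics, $O(\log\log n)$ time per operation is possible, which gives oracles of large stretch for general graphs~\cite{Probst,Filtser}.

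Probst~\cite{Probst} proved that approximate queries need $\Omega(\log\log n)$ time, even on undirected paths. Gawrychowski et al.~\cite{GLMW} showed that exact queries on undirected trees need $\Omega(\log n/\log\log n)$ time when updates take polylogarithmic time. The marked ancestor bound of Alstrup, Husfeldt and Rauhe~\cite{AHR} gives the same lower bound on directed trees for any stretch.

\subsection{Our results and techniques}
We present two oracles, one matching each lower bound for approximate queries.

The undirected oracle (Theorem~\ref{thm:undirected}) is short. A tree cover reduces the problem to trees, where an exact solution is too slow. We show that in a tree an approximately nearest labeled vertex can be found by predecessor searches in a constant number of fixed orders. The idea of fixed orders built from shifted grids comes from locality-sensitive orderings~\cite{CHJ}. We combine the ultrametric search of~\cite{Probst,Filtser} with ordering by distance from a center, as in~\cite{FL,Filtser}.

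The directed oracle (Theorem~\ref{thm:directed} and Corollary~\ref{cor}) takes most of the work. It saves two factors of $\log\log n$ in the query time of~\cite{LM}. The first is saved within a single scale (Section~\ref{sec:single}), by a decomposition with large fan-out in which a query still inspects only $O(1)$ paths per level.

The second factor is the binary search over scales (Section~\ref{sec:all}). A single scale already costs $\Omega(\log n/\log\log n)$, so we can afford only the equivalent of $O(1)$ full searches. In Thorup's scheme the decompositions of different scales are unrelated. We coordinate them so that the level at which a pair of vertices is detected is \emph{monotone} in the scale. A query then walks along a staircase in the table of scales and levels, and tests many scales for the price of one. To get monotonicity, the separator paths of a scale are passed on to all larger scales. Two tools allow a scale to absorb these foreign paths: a cutting lemma for families of disjoint paths, and an uncrossing lemma for directed shortest paths.

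\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|l|l|l|}
\hline
 & D/U & Query time & Update time & Space\\ \hline\hline
\cite{LM}, faster query & U & $\log n\log\log nN$ & $\log n\log\log n\log nN$ & $n\log n\log nN$\\
\cite{LM}, faster update & U & $\log^2 n/\log\log n$ & $\log^{3/2+\gamma}n$ & $n\log n$\\
Theorem~\ref{thm:undirected} & U & $\log\log n$ & $\log\log n$ & $n$\\ \hline
\cite{LM} & D & $\log n\log\log nN$ & $\log^3 n\log nN$ & $n\log^3 n\log nN$\\
Corollary~\ref{cor} & D & $\log n/\log\log n$ & $\log^{1+\gamma}n\log nN$ & $n\log^{1+\gamma}n\log nN$\\ \hline
\end{tabular}
\caption{Asymptotic bounds for directed (D) and undirected (U) planar graphs, for fixed $\eps,\gamma>0$. The query time in the last row assumes $N\le 2^{\polylog n}$.}
\label{tbl}
\end{table}

\section{Preliminaries}\label{sec:prelim}
Let $G$ be a planar graph with lengths in $[1,N]$. We write $\delta_H$ for distance in a graph $H$, and $\delta$ for $\delta_G$. For a label $\lambda$, $\delta_H(u,\lambda)$ is the minimum of $\delta_H(u,v)$ over the $\lambda$-labeled vertices $v$. It may be $\infty$. Queries from a label to a vertex are handled by reversing all arcs. The length of a walk $\pi$ is $|\pi|$. A path may consist of one vertex, and \emph{disjoint} means vertex-disjoint. As in~\cite{LM}, we assume that shortest paths in $G$ are unique. A slight perturbation of the lengths achieves this. Logarithms are binary.

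We work on a word RAM with $\Omega(\log n)$-bit words, in which labels and lengths take $O(1)$ words and arithmetic on them takes constant time. Query times are worst case, and update times are expected amortized. We use three standard structures of linear size:
\begin{itemize}
\item hash tables with $O(1)$ time per operation~\cite{PR};
\item \emph{predecessor structures}, which store a multiset of integers from $\{0,\dots,n+1\}$ with $O(\log\log n)$ time per insertion, deletion, predecessor or successor search, and keep the maximum available in $O(1)$ time~\cite{Willard};
\item static structures for lowest common ancestors (LCA) with $O(1)$ query time~\cite{BF}.
\end{itemize}

\subsection{Existing techniques}
\begin{lemma}[\cite{Cover,Minor}]\label{lem:cover}
Let $G$ be an undirected planar graph and $0<\eps\le1/2$. There are $O(\eps^{-3}\log\epsm)$ edge-weighted trees, each containing $V(G)$, such that for all $u,v\in V(G)$ every tree $T$ has $\delta_T(u,v)\ge\delta(u,v)$, and some tree $T$ has $\delta_T(u,v)\le(1+\eps)\delta(u,v)$. For $K_r$-minor-free graphs the same holds with $2^{r^{O(r)}/\eps}$ trees.
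\end{lemma}

\begin{lemma}[\cite{Thorup}]\label{lem:thorup}
A directed planar graph has a stretch-$(1+\eps)$ vertex-to-vertex distance oracle with construction time $n(\epsm\log nN)^{O(1)}$ and query time $O(\epsm+\log\log nN)$.
\end{lemma}

\begin{lemma}[\cite{HW}]\label{lem:net}
Consider a set system of constant VC-dimension on $m$ elements, and let $r\ge1$. With probability at least $1/2$, a random sample of $O(r\log 2r)$ elements hits every set with more than $m/r$ elements.
\end{lemma}

We use Lemma~\ref{lem:thorup} only during construction. We also need Thorup's layering~\cite{Thorup}, in the following form. Let $H$ be a directed planar graph and $\rho>0$. Let $H_\rho$ be the simple undirected graph on $V(H)$ formed by the arcs of length at most $\rho$. Treat each component of $H_\rho$ separately. Let $L_0$ consist of one vertex. For odd $i$, let $L_i$ be the set of vertices outside $L_{<i}=L_0\cup\dots\cup L_{i-1}$ at distance at most $\rho$ \emph{from} $L_{<i}$ in $H$. For even $i>0$, use the distance \emph{to} $L_{<i}$ instead. These \emph{layers} partition the component, and
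\begin{equation}\label{eq:layers}
\delta_H(x,y)\le\rho\quad\Longrightarrow\quad\text{the layer indices of $x$ and $y$ differ by at most $2$,}
\end{equation}
because the two steps following any layer include one of each direction. Give each vertex of $L_i$, $i>0$, its parent in a shortest path forest from (or to) $L_{<i}$. This defines a rooted spanning forest $T$ of $H_\rho$ in which each $L_{<i}$ is connected. Dijkstra's algorithm computes all of this in nearly linear time. We call it the \emph{$\rho$-layering} of $H$.

A path of $T$ is \emph{vertical} if it joins a vertex to one of its ancestors. A \emph{tree path} is a vertical path inside one layer. Suitably oriented, a tree path is a shortest path of $H$ of length at most $\rho$. The \emph{home block} of a vertex $u\in L_i$ is $L_{i-4}\cup\dots\cup L_{i+4}$, and a \emph{block} is a set of this form. Each vertex lies in at most $9$ blocks. Applying \eqref{eq:layers} twice gives the following.

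\begin{lemma}\label{lem:home}
The home block of $u$ contains every directed walk $\pi$ of $H$ that starts at $u$ and has length at most $\rho$. It also contains every directed path of $H$ of length at most $\rho$ that meets $\pi$.
\end{lemma}

\subsection{Known lower bounds}\label{sec:lower}
Both bounds below hold in the cell-probe model with $\Theta(\log n)$-bit words and unit lengths.

Probst~\cite{Probst} shows that on undirected paths with $\sqrt n$ labels, a static oracle with constant stretch and $n\polylog n$ space has query time $\Omega(\log\log n)$. As he observes, this extends to dynamic oracles with polylogarithmic update time, since $n$ updates create any labeling.

In the existential marked ancestor problem, nodes of a fixed rooted tree are marked and unmarked, and a query asks whether a node has a marked ancestor. Update time $t_u$ forces query time $\Omega(\log n/\log(t_u\log n))$~\cite{AHR}. Direct all edges towards the root and use the labels ``marked'' and ``unmarked''. A node has a marked ancestor exactly when its distance to the first label is finite. So the same bound holds for directed oracles of any stretch.

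\section{Oracle for Undirected Graphs}\label{sec:undirected}
Let $T$ be one tree of the cover in Lemma~\ref{lem:cover}. Contract edges of length zero, and remove leaves and degree-two vertices that are not in $V(G)$, so that $T$ has $O(n)$ vertices. Root $T$, regard its edges as continuous segments, and attach an infinite ray above the root. Let $\dep(x)$ be the weighted depth of a point $x$, which is negative on the ray. Depths and LCAs give $\delta_T$ between vertices in constant time.

Let $M$ be the smallest power of two with $M\ge1+12/\eps$. We build one \emph{hierarchy} for each pair of integers $(a,c)$ with $0\le a<\log M$ and $0\le c<M-1$. For $i\in\mathbb Z$ put
\[
\Delta_i=2^aM^i,\qquad \Gamma_i=\Delta_i\Bigl(\mathbb Z+\frac{c}{M-1}\Bigr).
\]
Since $Mc/(M-1)=c+c/(M-1)$, we have $\Gamma_{i+1}\subseteq\Gamma_i$. Let $\tp_i(x)$ be the first point with depth in $\Gamma_i$ on the way up from $x$, possibly $x$ itself. Its distance from $x$ is less than $\Delta_i$. An \emph{$i$-cluster} is a maximal subset of $V(G)$ with a common value of $\tp_i$, called its top.

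The $(i-1)$-clusters refine the $i$-clusters, because $\tp_i(x)=\tp_i(\tp_{i-1}(x))$. For small $i$ all clusters are singletons, and for large $i$ there is one cluster. So the distinct clusters form a tree with $O(n)$ nodes. Within each $i$-cluster, order the $(i-1)$-clusters by increasing depth of their tops, breaking ties arbitrarily. This gives a linear order on $V(G)$ in which each cluster is an interval.

For each hierarchy we store the cluster tree with its intervals and an LCA structure. For each label in use, we keep the ranks of its vertices in a predecessor structure, reached through a hash table. This takes $O(n)$ space per hierarchy.

\paragraph{Query$(u,\lambda)$.} Return $0$ if $u$ has label $\lambda$, and $\infty$ if no vertex does. Otherwise, in each hierarchy, find the smallest cluster that contains $u$ and a $\lambda$-labeled vertex. As clusters are intervals, it is the LCA of $u$ with either its $\lambda$-labeled predecessor or its $\lambda$-labeled successor. One more search finds the \emph{first} $\lambda$-labeled vertex $w$ of this cluster. Return the minimum of $\delta_T(u,w)$ over all hierarchies.

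\begin{lemma}\label{lem:tree}
The answer lies between $\delta_T(u,\lambda)$ and $(1+\eps)\delta_T(u,\lambda)$.
\end{lemma}
\begin{proof}
The lower bound is clear. Let $v\ne u$ be a nearest $\lambda$-labeled vertex in $T$, let $d=\delta_T(u,v)$, and let $z$ be the LCA of $u$ and $v$ in $T$. Choose $a$ and $i$ with $2d<\Delta_i\le4d$. As $c$ varies, the sets $\Gamma_i$ cover all multiples of $\Delta_i/(M-1)$. So we can choose $c$ such that $p=\tp_i(z)$ is within distance $\Delta_i/(M-1)$ of $z$. Both $u$ and $v$ lie below $p$, at distance less than $\Delta_i/2+\Delta_i/(M-1)<\Delta_i$. Hence both belong to the $i$-cluster $C$ with top $p$.

The $(i-1)$-cluster of $u$ has diameter less than $2\Delta_i/M\le 8d/M<d$, so it has no $\lambda$-labeled vertex. Thus $C$ is the cluster found in this hierarchy. The vertex $w$ does not come after $v$, so
\[
\dep(w)<\dep(\tp_{i-1}(w))+\Delta_{i-1}\le\dep(\tp_{i-1}(v))+\Delta_{i-1}\le\dep(v)+\Delta_i/M .
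\]
As $w$ also lies below $p$, we get
$\delta_T(u,w)\le\delta_T(u,p)+\delta_T(p,v)+\Delta_i/M\le d+3\Delta_i/(M-1)\le(1+\eps)d$.
\end{proof}

\paragraph{Update.} In each hierarchy, move the rank of the vertex from the predecessor structure of its old label to that of its new label.

\medskip
Each tree has $O(\epsm\log\epsm)$ hierarchies. Taking the minimum answer over all trees of the cover gives stretch $(1+\eps)^2$. Rescaling $\eps$, we obtain our first theorem.

\begin{theorem}\label{thm:undirected}
Let $0<\eps\le1/2$ and $c_\eps=\eps^{-4}\log^2\epsm$. Every undirected planar graph has a dynamic vertex-labeled distance oracle with stretch $1+\eps$, space $O(c_\eps n)$, and query and update time $O(c_\eps\log\log n)$. The same holds for $K_r$-minor-free graphs with $c_\eps=2^{r^{O(r)}/\eps}$.
\end{theorem}

None of these bounds depends on $N$. Given the tree cover, the oracle is built in polynomial time.

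\section{Oracle for Directed Graphs at a Single Scale}\label{sec:single}
From now on $G$ is directed, and $b$ is an integer parameter with $2\le b\le n$. In this section $H$ is a subgraph of $G$ with a fixed $\rho$-layering and forest $T$. We build an oracle for the short walks that meet a given family of paths. Its query time depends on the number of these paths and not on the size of $H$.

\subsection{Cutting and uncrossing}
\begin{definition}
A subset $U$ of a block is a \emph{piece} if one can add four new vertices, called \emph{apices}, to $H_\rho[U]$ and join each root of the forest $T[U]$ to an apex, so that the resulting graph is planar.
\end{definition}
A block is a piece: contract all earlier layers into one apex, or attach an apex to the root of $T$ if there are none.

The next lemma is an analogue of geometric cuttings~\cite{CF}. Sampling disjoint objects of a planar graph and cutting along their Voronoi diagram was used for approximation schemes by Pilipczuk, van Leeuwen and Wiese~\cite{PLW}. We use the same idea with the forest $T$ in place of a Voronoi diagram.

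\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $U$ be a piece, let $\cR$ be a family of $m\ge1$ disjoint paths in $H_\rho[U]$, and let $r\ge1$. There is a set $\cQ$ of $O(r\log2r)$ paths in $U$, each a tree path or a member of $\cR$, and there are $O(r\log 2r)$ disjoint pieces contained in $U$, called \emph{cells}, such that:
\begin{enumerate}[(i)]
\item every vertex of $U$ lies in a cell or on a path of $\cQ$;
\item each cell has at most $40$ paths of $\cQ$, its \emph{guards}, that are disjoint from it and contain all vertices outside it that are adjacent to it in $H_\rho[U]$;
\item each cell meets at most $m/r$ paths of $\cR$.
\end{enumerate}
With tree paths given by their endpoints, these can be found in $(|U|+r)\polylog(nr)$ expected time.
\end{lemma}
\begin{proof}
\emph{A sample.} Each vertical path of $T[U]$ defines the set of members of $\cR$ that it meets. This set system has VC-dimension at most $4$. Indeed, suppose that $R_1,\dots,R_5$ are shattered. Let $B_i$ be the set of vertices whose nearest ancestor in $T[U]$ on $R_1\cup\dots\cup R_5$, possibly the vertex itself, lies on $R_i$. The sets $B_i$ are disjoint and connected. A vertical path that meets exactly $R_i$ and $R_j$ among the five contains a subpath between these two with no inner vertex on any of the five. The lowest edge of this subpath joins $B_i$ and $B_j$. So $H_\rho$ has a $K_5$ minor, a contradiction.

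By Lemma~\ref{lem:net} there is $\cN\subseteq\cR$ of size $O(r\log2r)$ such that each vertical path of $T[U]$ that avoids the paths of $\cN$ meets at most $m/(8r)$ members of $\cR$.

\emph{Regions.} Add the apices and their edges to $H_\rho[U]$, and extend the result to a plane triangulation $\hat H$ on the same vertices. Call the apices and the paths of $\cN$ \emph{bases}. Let $F$ consist of the edges of the bases and, for each vertex not on a base, the edge to its parent in $T[U]$, or to its apex if it is a root. Then $F$ is a spanning forest of $\hat H$ with exactly one base in each tree. The \emph{leg} of a vertex is the path in $F$ from it to its base, excluding the base. A nonempty leg is a vertical path that avoids $\cN$.

Extend $F$ to a spanning tree of $\hat H$ with $|\cN|+3$ extra edges. The duals of all remaining edges form a tree $D$ of maximum degree $3$ on the faces of $\hat H$. Root $D$, and charge each path of $\cR$ to a face incident to one of its vertices. Mark faces in three steps.
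\begin{enumerate}
\item Mark both faces at each extra edge, and one face at each apex.
\item Going bottom-up, mark a face whenever its charge plus that of its descendants reachable through unmarked faces exceeds $m/(2r)$. This marks at most $2r$ faces.
\item Mark the LCAs in $D$ of all pairs of marked faces. This at most doubles the number of marks.
\end{enumerate}
A \emph{region} is a component of $D$ minus the marked faces. There are $O(r\log2r)$ regions. Each has charge at most $m/(2r)$. By the third step, at most two edges of $D$ leave a region, one upwards and one downwards.

\emph{Cells.} Fix a region $C$. Let $A$ be the set of at most four endpoints of the edges of $\hat H$ dual to those that leave $C$ in $D$. Let $Z$ be the union of the legs and bases of the vertices of $A$. We claim that every vertex incident both to a face in $C$ and to a face outside $C$ lies in $Z$.

Such a vertex is incident to an edge with exactly one side in $C$. These edges form a subgraph with all degrees even. None of them is an extra edge, so all are in $F$ except for at most two, whose endpoints are in $A$. Removing those two leaves a subforest of $F$ whose leaves all lie in $A$. Each edge of this subforest is on a path of $F$ between two vertices of $A$, and such a path lies in $Z$. This proves the claim.

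The cell $U_C$ consists of the vertices outside $Z$ that are incident to a face of $C$. By the claim, all faces at such a vertex are in $C$. So cells are disjoint and contain no apex, and every neighbor of $U_C$ in $\hat H$ lies in $U_C\cup Z$. In particular, each root of $T[U_C]$ has its parent or its apex in $Z$. Contracting the at most four components of $Z$ shows that $U_C$ is a piece.

The guards of $U_C$ are the at most four legs in $Z$, each split into at most $9$ tree paths, and the at most four paths of $\cN$ in $Z$. This gives (ii). Let $\cQ$ consist of all guards and, as one-vertex paths, the vertices of $U$ on marked faces. This gives (i).

For (iii), a path of $\cR$ contained in $U_C$ is charged to $C$, so there are at most $m/(2r)$ such paths. Any other path of $\cR$ that meets $U_C$ also meets $Z$. It is not a base in $Z$, and the paths of $\cR$ are disjoint, so it meets one of the four legs. There are at most $4\cdot m/(8r)$ such paths.

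Finally, a sample can be checked by one traversal of $T[U]$ with a counter for each member of $\cR$. Membership in $Z$ takes $O(1)$ ancestor tests. The remaining steps take linear time.
\end{proof}

The Cutting Lemma needs disjoint paths, but two directed shortest paths may cross many times. They can only do so in opposite orders, and then they form short cycles.

\begin{lemma}[Uncrossing Lemma]\label{lem:uncross}
Let $A_1,\dots,A_c$ be shortest paths of $H$, and let $R_1,\dots,R_m$ be shortest paths of $G$ contained in $H$, all of length at most $\mu$. One can choose at most $c+m$ subpaths of each $R_i$ such that:
\begin{enumerate}[(i)]
\item the chosen subpaths are disjoint from each other and from all $A_j$;
\item for each vertex $x$ of an $R_i$ there is a vertex $y$, on a chosen subpath or on some $A_j$, with $\delta(x,y)+\delta(y,x)\le2\mu$.
\end{enumerate}
If the $R_i$ are disjoint, then at most $c+1$ subpaths of each are chosen, in (ii) either $y=x$ or $y$ is on some $A_j$, and each $R_i$ that avoids all $A_j$ is chosen whole.
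\end{lemma}
\begin{proof}
All vertices of $A_j$ are \emph{kept} by $A_j$. Process $R_1,\dots,R_m$ in order. For each $P\in\{A_1,\dots,A_c,R_1,\dots,R_{i-1}\}$ that keeps a vertex of $R_i$, let $y_1$ and $y_2$ be the first and last such vertices along $R_i$, and cross out $R_i[y_1,y_2]$. The vertices of $R_i$ that are never crossed out are kept by $R_i$. They form at most $c+i$ subpaths, which we choose. Then (i) holds.

We prove (ii) by induction on $i$. If $R_i$ keeps $x$, take $y=x$. Otherwise $x\in R_i[y_1,y_2]$ for some $P$ as above. If $y_2$ strictly precedes $y_1$ on $P$, then $R_i[y_1,y_2]$ followed by $P[y_2,y_1]$ is a closed walk of length at most $2\mu$, and we take $y=y_1$. If not, $P[y_1,y_2]$ is a shortest path of $H$, so it is no longer than $R_i[y_1,y_2]$. By uniqueness in $G$ the two coincide, and $x$ lies on $P$. Then take $y=x$ if $P$ is some $A_j$, and use induction otherwise.

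If the $R_i$ are disjoint, only the paths $A_j$ cross anything out. This gives the last statement.
\end{proof}

\subsection{Distances through one path}
For a directed path $Q$ of $G$ let $\delta^Q(u,v)=\min_{q\in Q}\bigl(\delta(u,q)+\delta(q,v)\bigr)$. The next lemma is a version of Thorup's connections~\cite{Thorup}. We keep them in predecessor structures, as the first oracle of~\cite{LM} does with distances.

\begin{lemma}\label{lem:path}
Let $Q$ be a directed path of length at most $\rho$, let $0<\eps\le1$, and fix sets of \emph{sources} and \emph{targets} in $V(G)$. There is a structure with $O(\epsm)$ words per source and target, in which the label of a target can be changed in $O(\epsm\log\log n)$ time. Given a source $u$ and a label $\lambda$, it returns in $O(\epsm)$ time a value $d\ge\delta(u,\lambda)$. Moreover, $d\le\delta^Q(u,v)+\eps\rho$ for every $\lambda$-labeled target $v$ with $\delta^Q(u,v)\le3\rho$.
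\end{lemma}
\begin{proof}
Let $Q=q_1\cdots q_z$, and let $p_i$ be the length of $Q[q_1,q_i]$. Put $\phi_u(i)=\delta(u,q_i)-p_i$ and $\psi_v(i)=\delta(q_i,v)+p_i$. By the triangle inequality, $\phi_u$ is nonincreasing and $\psi_v$ is nondecreasing. Also $\delta^Q(u,v)=\min_i(\phi_u(i)+\psi_v(i))$. Let $\theta=\eps\rho/4$, and let $\tau$ and $\tau'$ range over the $O(\epsm)$ multiples of $\theta$ in $[-\rho,5\rho]$. For sources $u$ and targets $v$ we store indices $f_\tau(u)\in\{1,\dots,z+1\}$ and $g_\tau(v)\in\{0,\dots,z\}$ such that, for $1\le i\le z$,
\begin{equation}\label{eq:conn}
\begin{aligned}
\phi_u(i)\le\tau-\theta\ &\Longrightarrow\ i\ge f_\tau(u)\ \Longrightarrow\ \phi_u(i)\le\tau,\\
\psi_v(i)\le\tau-\theta\ &\Longrightarrow\ i\le g_\tau(v)\ \Longrightarrow\ \psi_v(i)\le\tau .
\end{aligned}
\end{equation}

To find $f_\tau(u)$, let $\tilde\delta$ be the oracle of Lemma~\ref{lem:thorup} for $G$ with stretch $1+\eps/24$. Call $i$ \emph{good} if $\tilde\delta(u,q_i)-p_i\le\tau$. A good $i$ has $\phi_u(i)\le\tau$. If $\phi_u(i)\le\tau-\theta$, then $\delta(u,q_i)\le6\rho$, the oracle errs by at most $\theta$, and $i$ is good. Declare $z+1$ good and $0$ not good. Binary search finds a good index $f$ such that $f-1$ is not good, and $f$ satisfies \eqref{eq:conn} because $\phi_u$ is monotone. The index $g_\tau(v)$ is found symmetrically. Replacing $f_\tau$ by $\min_{\tau'\le\tau}f_{\tau'}$ and $g_\tau$ by $\max_{\tau'\le\tau}g_{\tau'}$ preserves \eqref{eq:conn} and makes both monotone in $\tau$.

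A hash table holds the labels of the targets. For each such label $\lambda$ and each $\tau$, a predecessor structure holds the values $g_\tau(v)$ of the $\lambda$-labeled targets. Call its maximum $g_\tau(\lambda)$. The space and update bounds follow. A query returns the least $\tau+\tau'$ with $f_\tau(u)\le g_{\tau'}(\lambda)$, or $\infty$ if there is no such pair. By monotonicity this takes one merge of two sorted lists.

If $i=f_\tau(u)\le g_{\tau'}(v)$, then $\delta(u,v)\le\phi_u(i)+\psi_v(i)\le\tau+\tau'$. So $d\ge\delta(u,\lambda)$. Conversely, let $i$ attain $\delta^Q(u,v)\le3\rho$. Then $\phi_u(i)$ and $\psi_v(i)$ lie in $[-\rho,4\rho]$, so there are $\tau$ and $\tau'$ that exceed them, respectively, by between $\theta$ and $2\theta$. By \eqref{eq:conn}, $f_\tau(u)\le i\le g_{\tau'}(v)$. Hence $d\le\delta^Q(u,v)+4\theta$.
\end{proof}

\subsection{Distances through a family of paths}
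\begin{lemma}\label{lem:family}
Let $\cR$ be a family of $m\ge1$ disjoint shortest paths of $G$, each contained in $H$ and of length at most $\rho$. Let $0<\eps\le1$ and $h=1+\log_b m$. There is a structure with $O(\epsm hb\log b)$ words per vertex of $H$ and update time $O(\epsm hb\log b\log\log n)$. Given $u\in V(H)$ and $\lambda$, it returns in $O(\epsm h)$ time a value $d\ge\delta(u,\lambda)$ with the following property. If a walk $\pi$ in $H$ from $u$ to a $\lambda$-labeled vertex has length at most $\rho$ and meets a path of $\cR$, then
\[
d\le|\pi|+(2+\eps)\rho,\qquad\text{and}\qquad d\le|\pi|+\eps\rho\ \text{ if all paths of $\cR$ have one vertex.}
\]
Given the oracle $\tilde\delta$, the expected construction time is $|V(H)|(\epsm b\log nN)^{O(1)}$.
\end{lemma}
\begin{proof}
For each block $W$ of $H$ we build a recursion tree. Its nodes are pairs $(U,\cR_U)$, where $U$ is a piece and $\cR_U$ is a nonempty family of disjoint subpaths of members of $\cR$, all inside $U$. A node whose family would be empty is not created. The root is $W$ together with the members of $\cR$ that it contains.

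At a node, apply the Cutting Lemma with $r=41b$ to get paths $\cQ_U$ and cells. For each cell $U'$, apply the Uncrossing Lemma with $\mu=\rho$ to the guards of $U'$ and the paths of $\cR_U$ that meet $U'$. A chosen subpath avoids the guards, so it lies inside $U'$ or is disjoint from it. Those inside form $\cR_{U'}$, and $(U',\cR_{U'})$ is a child. We have $|\cR_{U'}|\le41|\cR_U|/r=|\cR_U|/b$. Since cells are disjoint, a vertex belongs to at most $h$ nodes of each tree.

Each vertex gets two lists of paths. The list $\In(v)$ is the union of $\cQ_U$ over all nodes with $v\in U$, in all trees. It has $O(hb\log b)$ paths. The list $\Out(u)$ uses only the tree of the home block of $u$. Each node with $u\in U$ contributes the guards of the cell of $u$ or, if $u$ is in no cell, one path of $\cQ_U$ through $u$. This list has $O(h)$ paths.

For each path $Q$ build the structure of Lemma~\ref{lem:path}, with sources $\{u:Q\in\Out(u)\}$ and targets $\{v:Q\in\In(v)\}$. An update of $v$ goes to all paths of $\In(v)$. A query returns the minimum answer over $\Out(u)$. The time and space bounds follow, as does $d\ge\delta(u,\lambda)$.

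Let $\pi$ be as in the statement, ending at $v$. It suffices to find $Q\in\Out(u)\cap\In(v)$ with $\delta^Q(u,v)\le|\pi|+2\rho$, or with $\delta^Q(u,v)\le|\pi|$ in the one-vertex case. In the tree of the home block of $u$, take a deepest node such that $\pi$ lies in $U$ and meets a path of $\cR_U$, say at $x$. The root qualifies by Lemma~\ref{lem:home}. Note that $\cQ_U\subseteq\In(v)$.

If $\pi$ meets a path $Q$ that this node contributes to $\Out(u)$, then $\delta^Q(u,v)\le|\pi|$. Otherwise $u$ lies in a cell $U'$ whose guards $\pi$ avoids, so $\pi$ lies in $U'$. As the node is deepest, $x$ is not on a subpath chosen for $U'$. In the one-vertex case this is impossible, since $x$ is not on a guard. In general, the Uncrossing Lemma gives a vertex $y$ on a guard $Q$ of $U'$ with $\delta(x,y)+\delta(y,x)\le2\rho$. Then $\delta^Q(u,v)\le|\pi|+2\rho$.
\end{proof}

\section{Oracle for Directed Graphs With Optimal Query}\label{sec:all}
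Let $k=\lceil\log(2nN)\rceil$. For each \emph{scale} $s\in\{1,\dots,k\}$ put $\rho_s=2^s$. A query $(u,\lambda)$ in which $u$ has label $\lambda$ is answered at once. All other answers will come from Lemma~\ref{lem:family} and so are never too small. We may therefore assume in the analysis that $1\le\delta(u,\lambda)<\infty$. Let $s^*$ be the least scale with $\rho_{s^*}\ge2\delta(u,\lambda)$. Then $\rho_{s^*}<4\delta(u,\lambda)$.

For each $s$, the \emph{final structure} of scale $s$ is that of Lemma~\ref{lem:family} with $H=G$, $\rho=\rho_s$, precision $\eps/32$, and all vertices as one-vertex paths. If $s^*\le s\le s^*+3$, it returns a $(1+\eps)$-approximation in $O(\epsm\log_b n)$ time. It remains to find such a scale.

One way is binary search. Build the same structures with precision $1$, and say that scale $s$ \emph{succeeds} if the answer is at most $4\rho_s$. Every $s\ge s^*$ succeeds, and success implies $s^*\le s+3$. So a suitable scale is found in $O(\log k\cdot\log_b n)$ time. The rest of this section gives a faster search under the mild assumption
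\begin{equation}\label{eq:assume}
b\log(nN)\le2^{(\log n)^{0.9}} .
\end{equation}

\subsection{Levels shared by all scales}
Let $T_s$ be the forest of the $\rho_s$-layering of $G$. For a sufficiently large constant $C$ put
\[
K=\Bigl\lceil\frac{\log n}{\log(kb)}\Bigr\rceil+1,\qquad t=Ck^2bK\log n,\qquad \mu_s=\frac{\rho_s}{4K}.
\]
Since $k\ge\log n$, both $K$ and $t$ are at most $(kb)^{O(1)}$. A path of length at most $\rho_s$ can be \emph{chopped} greedily into at most $4K+1$ disjoint subpaths of length at most $\mu_s$ that cover its vertices.

For each \emph{level} $j=0,\dots,K$ and each scale $s$ we define a family $\cY_{s,j}$ of disjoint tree paths of $T_s$, each of length at most $\mu_s$. These are shortest paths of $G$. Let $\cY_{1,0}$ consist of all one-vertex paths, and let $\cY_{s,0}=\emptyset$ for $s>1$. Level $j+1$ is obtained from level $j$ in two steps.
\begin{enumerate}
\item For each scale $s$, each block $W$ of that scale and each $s'\le s$, consider the paths of $\cY_{s',j}$ contained in $W$, and let $m$ be their number. If $m>t$, apply the Cutting Lemma to $W$ and these paths with $r=m/t$. If $m\le t$, use the trivial cutting with the single cell $W$ and $\cQ=\emptyset$. Either way, a cell meets at most $t$ of these paths. We call these the \emph{cuttings of $(s,j,W)$}.
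\item Each path of a resulting set $\cQ$ is a tree path of $T_s$ or a member of $\cY_{s',j}$. Assign it to scale $s$ or $s'$ accordingly. For each scale, process its assigned paths by increasing depth of their top vertices, and remove from each the vertices of earlier ones. What is removed is a top segment, so at most one tree path remains of each. Chop these paths. The result is the family of that scale at level $j+1$.
\end{enumerate}
Let $X_{s,j}$ be the set of vertices on the paths of $\cY_{1,j}\cup\dots\cup\cY_{s,j}$.

\begin{lemma}\label{lem:levels}
We have $X_{s,0}=V(G)$, $X_{s,K}=\emptyset$ and $X_{s,j}\subseteq X_{s+1,j}$. For every cutting of $(s,j,W)$, all paths of its set $\cQ$ lie in $X_{s,j+1}$.
\end{lemma}
\begin{proof}
Only $X_{s,K}=\emptyset$ is not immediate from the construction. Let $m_j=\sum_s|\cY_{s,j}|$. A cutting of $m\le n$ paths has $|\cQ|=O((m/t)\log n)$. A path takes part in at most $9$ cuttings per scale, and chopping costs a factor $O(K)$. So $m_{j+1}=O(kK\log n)\cdot m_j/t\le m_j/(kb)$ if $C$ is large enough. Hence $m_K\le n/(kb)^K<1$.
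\end{proof}

Fix $s$, a level $j<K$ and a block $W$ of scale $s$. A \emph{zone} is a nonempty intersection $U$ of cells, one from each cutting of $(s,j,W)$. The zones of $(s,j,W)$ are disjoint. The \emph{guards} of $U$ are the at most $40k$ guards of these cells. They are shortest paths of $G$ of length at most $\rho_s$. They are disjoint from $U$, and contain all vertices of $W\setminus U$ adjacent to $U$ in $G_{\rho_s}$.

At most $kt$ paths of $\cY_{1,j}\cup\dots\cup\cY_{s,j}$ are contained in $W$ and meet $U$. Apply the Uncrossing Lemma in $G$ with $\mu=\mu_s$, taking these paths as the $R_i$ and the chopped guards of $U$ as the $A_i$. Each chosen subpath lies in $W$ and avoids the guards, so it lies inside $U$ or is disjoint from it. Let $\cR_U$ be the family of those inside. It consists of $(kb)^{O(1)}$ disjoint shortest paths. If it is nonempty, build the structure of Lemma~\ref{lem:family} for $H=G[U]$, $\rho=\rho_s$, the family $\cR_U$ and precision $1$. For this structure $h=O(\log(kb)/\log b)$.

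\subsection{Query}
The procedure $\Test(s,j)$ looks up the zone of $(s,j,W)$ that contains $u$, where $W$ is the home block of $u$ at scale $s$, and passes $(u,\lambda)$ to its structure. It \emph{succeeds} if this structure exists and answers at most $4\rho_s$. A test takes $O(\log(kb)/\log b)$ time. Success implies $\delta(u,\lambda)\le4\rho_s$, and so $s^*\le s+3$. The next lemma is the reason for sharing paths between scales.

\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
There is a nondecreasing function $\ell:\{s^*,\dots,k\}\to\{0,\dots,K-1\}$ such that $\Test(s,\ell(s))$ succeeds for every $s\ge s^*$.
\end{lemma}
\begin{proof}
Let $v$ be a nearest $\lambda$-labeled vertex. Let $\ell(s)$ be the largest $j\le K$ such that some $u$-to-$v$ walk of length at most $\rho_s/2+2j\mu_s$ meets $X_{s,j}$. By Lemma~\ref{lem:levels}, $j=0$ qualifies for $s\ge s^*$, and $j=K$ never does. Both the length bound and the set $X_{s,j}$ grow with $s$, so $\ell$ is nondecreasing.

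Fix $s\ge s^*$, let $j=\ell(s)$, and let $W$ be the home block of $u$. Call a $u$-to-$v$ walk \emph{short} if its length is at most $\rho_s/2+2(j+1)\mu_s$. This bound is at most $\rho_s$, so short walks lie in $W$. By the maximality of $j$ they avoid $X_{s,j+1}$, and hence the sets $\cQ$ of all cuttings of $(s,j,W)$. It follows that $u$ lies in a zone $U$ of $(s,j,W)$, and that every short walk lies in $U$.

Let $\pi$ be a walk witnessing $\ell(s)=j$. It meets a path $R\in\cY_{s',j}$ with $s'\le s$, say at $x$. Then $x\in U$, and $R$ is contained in $W$ by Lemma~\ref{lem:home}. So $R$ took part in the uncrossing for $U$. Thus there is a vertex $y$, on a chosen subpath or on a guard of $U$, with $\delta(x,y)+\delta(y,x)\le2\mu_s$. Insert a shortest round trip from $x$ to $y$ into $\pi$. The new walk $\pi'$ is short, so it lies in $U$. In particular $y\in U$, so $y$ is not on a guard and lies on a path of $\cR_U$. By Lemma~\ref{lem:family}, the structure of $U$ answers at most $|\pi'|+3\rho_s\le4\rho_s$.
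\end{proof}

The search maintains integers $\mathit{lo}<\mathit{hi}$ with $\mathit{lo}<s^*\le\mathit{hi}+3$, starting from $\mathit{lo}=0$ and $\mathit{hi}=k$. While $\mathit{hi}-\mathit{lo}>1$, it performs the following round.
\begin{enumerate}
\item Choose integers $\mathit{hi}=s_0>s_1>\dots>s_{q+1}=\mathit{lo}$ with $q\le K$ and all gaps at most $\lceil(\mathit{hi}-\mathit{lo})/(K+1)\rceil$.
\item Set $i=1$ and $j=K-1$. While $i\le q$ and $j\ge0$, run $\Test(s_i,j)$. If it succeeds, increase $i$ by one. Otherwise decrease $j$ by one.
\item Set $\mathit{hi}=s_{i-1}$ and $\mathit{lo}=s_i$.
\end{enumerate}
At the end $\mathit{hi}\le s^*\le\mathit{hi}+3$. The query returns the answer of the final structure of scale $\min(\mathit{hi}+3,k)$, which lies between $s^*$ and $s^*+3$.

\begin{lemma}\label{lem:search}
Each round preserves $\mathit{lo}<s^*\le\mathit{hi}+3$. The search takes $O\bigl(\frac{\log k}{\log\log n}\log_b n\bigr)$ time.
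\end{lemma}
\begin{proof}
If $\mathit{hi}$ changes, a test has succeeded at its new value, so $s^*\le\mathit{hi}+3$. For $\mathit{lo}$, we claim that throughout the second step, $s_i\ge s^*$ implies $j\ge\ell(s_i)$. This holds initially. It survives an increase of $i$, because the scale drops and $\ell$ is nondecreasing. It survives a decrease of $j$, because a failed test at $s_i\ge s^*$ shows that $j\ne\ell(s_i)$. Hence if the loop ends with $j<0$, then $s_i<s^*$. Otherwise it ends with $i=q+1$, and $\mathit{lo}$ is unchanged.

By \eqref{eq:assume}, $K=\Theta(\log n/\log(kb))$ and $K=\Omega(\log^{0.1}n)$. A round makes at most $2K$ tests, so it takes $O(\log_b n)$ time. The number of rounds is $O(1+\log k/\log K)=O(\log k/\log\log n)$.
\end{proof}

\subsection{Update}
Layers, levels and zones do not depend on the labels. When the label of $v$ changes, we update the final structures and the structures of all zones that contain $v$.

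\begin{lemma}\label{lem:update}
The oracle uses $O(\epsm bkn\log n)$ space and has update time $O(\epsm bk\log n\log\log n)$. It can be constructed in $n(\epsm bk)^{O(1)}$ expected time.
\end{lemma}
\begin{proof}
Each of the $k$ final structures has $h\log b=O(\log n)$. A vertex lies in at most $9kK$ zones, each with $h\log b=O(\log(kb))$, and $K\log(kb)=O(\log n)$. Lemma~\ref{lem:family} now gives the space and update bounds.

For the construction, we build the oracles $\tilde\delta$ once. For each triple $(s,s',j)$, the cuttings take nearly linear time in total. Each pair $(s,j)$ has at most $9n$ zones, of total size at most $9n$. The only step that needs care is the uncrossing for a zone, since its paths may extend far beyond the zone. It consists of $(kb)^{O(1)}$ searches for the first or last common vertex of two tree paths, possibly of different forests. A vertex $x$ lies on the vertical path with top $p$ and bottom $p'$ exactly when its preorder and postorder numbers satisfy $\mathrm{pre}(p)\le\mathrm{pre}(x)\le\mathrm{pre}(p')$ and $\mathrm{post}(x)\ge\mathrm{post}(p')$. So each search is a four-dimensional orthogonal range minimum or maximum query. A range tree for each pair of forests, built in $n\polylog n$ time, answers it in $\polylog n$ time.
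\end{proof}

Combining Lemmas~\ref{lem:search} and~\ref{lem:update}, and using binary search when \eqref{eq:assume} fails, we obtain our second theorem.

\begin{theorem}\label{thm:directed}
Let $G$ be a directed planar graph, let $0<\eps\le1$, and let $2\le b\le n$. There is a dynamic vertex-labeled distance oracle for $G$ with stretch $1+\eps$, space $O(\epsm bn\log n\log nN)$, update time $O(\epsm b\log n\log\log n\log nN)$ and expected construction time $n(\epsm b\log nN)^{O(1)}$. If $b\log(nN)\le2^{(\log n)^{0.9}}$, its query time is
\[
O\Bigl(\Bigl(\epsm+\frac{\log\log nN}{\log\log n}\Bigr)\frac{\log n}{\log b}\Bigr).
\]
Otherwise its query time is $O((\epsm+\log\log nN)\log n/\log b)$.
\end{theorem}

Take $b=\lceil\log^{\gamma/2}n\rceil$ for a constant $0<\gamma\le1$. For every $N$, this improves the query time, update time and space of the directed oracle of~\cite{LM}. For quasi-polynomial $N$ it gives the following.

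\begin{corollary}\label{cor}
For every constant $\gamma>0$, a directed planar graph with $N\le2^{\polylog n}$ has a stretch-$(1+\eps)$ dynamic vertex-labeled distance oracle with query time $O(\epsm\log n/\log\log n)$, update time $O(\epsm\log^{1+\gamma}n\log nN)$ and space $O(\epsm n\log^{1+\gamma}n\log nN)$.
\end{corollary}

For fixed $\eps$, this query time is optimal among all oracles with polylogarithmic update time, by Section~\ref{sec:lower}. For the same range of $N$, every $b\ge\log n$ that satisfies \eqref{eq:assume} gives update time $t_u=b^{O(1)}$ and query time $O(\log n/\log t_u)$. This again matches the lower bound.

\section{Conclusion}
For fixed $\eps$ and polylogarithmic update time, the optimal query time is $\Theta(\log\log n)$ in undirected planar graphs, and $\Theta(\log n/\log\log n)$ in directed planar graphs with quasi-polynomially bounded lengths. We do not claim optimality in the other time bounds. Our undirected oracle depends more heavily on $\eps$ than those of~\cite{LM}, and we have not shown how to construct it in nearly linear time. Our directed oracle pays for every scale in its update time and space. Can the optimal directed query time be combined with linear space, or with an update time that is independent of $N$?

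\end{document}
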